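# First-order transitions on random lattices: How much topological disorder can they survive?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct random lattices on which the fluctuations of every local observable are suppressed, rather than only those of the coordination number. They arise from any ensemble of independent tiles by changing an arbitrarily small fraction of the tiles. In $d$ dimensions, averages over balls have the optimal wandering exponent $\omega=(d-1)/(2d)$, and smooth averages converge faster than any power of the length scale. In two dimensions, we prove that the $q$-state Potts model on these lattices has a first-order transition for all large $q$. The examples include Voronoi lattices whose sites are Poisson points outside an arbitrarily small area fraction. For triangulations without separating triangles, changing a fraction $\exp(-q^{1/5})$ of the tiles suffices.

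---

Whether quenched disorder alters a phase transition is usually decided by comparing its fluctuations with an energy scale of the clean system. For critical points, this gives the Harris condition $d\nu>2$ [1]. For first-order transitions, it gives the Imry-Ma prediction that phase coexistence is lost in $d\le2$ [2], which Aizenman and Wehr proved for broad classes of independent disorder [3].

Lattices with random connectivity appear to escape these rules. The eight-state Potts model, for instance, shows a first-order transition in simulations on planar Voronoi lattices [4]. Barghathi and Vojta [5] traced this to Euler's relation, which fixes the mean coordination number of a triangulation. They argued that its block average then fluctuates only as $L^{-(d+1)/2}$, corresponding to a wandering exponent [6] $\omega=(d-1)/(2d)$. From this they inferred the stability condition $(d+1)\nu>2$ and the survival of first-order transitions for $d>1$. Later simulations have both challenged [7] and supported [8] the modified Harris condition.

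This argument controls a single observable, however, and Ref. [5] notes that renormalization may regenerate ordinary disorder. As an example, give each plaquette of the square lattice one of its two diagonals by a fair coin toss. This is a bond-exchange lattice in the class of Ref. [5]. Yet the indicator of a fourfold site has variance $15/256$, and its covariances with the four nearest and the four diagonal sites are $-1/256$ and $+1/256$. The number of fourfold sites thus has volume-order variance, and it enters the Potts free energy.

Existing rigorous work does not close this gap. Low-temperature phase coexistence is known for certain quasiperiodic systems [9], which have zero entropy. Constructions of strongly hyperuniform random media [10–12] suppress the fluctuations of one prescribed density. Can a truly random lattice suppress all of them, and does a first-order transition then survive?

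In this Letter, we answer both questions affirmatively. We first construct the lattices. We then derive an exact effective field for the Potts model and show that it can be kept below the cost of every domain wall. Finally, we apply the result to Voronoi lattices.

We build lattices from a finite set $A$ of at least two tiles. A configuration $\eta\in A^{\mathbb Z^d}$ puts a tile $\eta_x$ into each unit cell $x$. In the *independent ensemble*, the tiles have a product law $\mu$. A *local observable* $f$ is a function of finitely many tiles. Its translate to $x$ is $f_x$, and its ensemble mean is $\bar f$. Constants $C$ depend only on $d$ and the tiles unless indicated otherwise.

**Theorem 1.** *For every $\delta>0$, there is a stationary ergodic ensemble with the following properties.*

*(a) It has a stationary coupling to the independent ensemble in which a given tile is changed with probability at most $\delta$.*

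*(b) For every local $f$, every smooth compactly supported $\varphi$ and every $m$, all realizations obey*
$$
L^{-d}\sum_x\varphi(x/L)\,(f_x-\bar f)=O(L^{-m}).
$$

*(c) Take a ball of radius $R$ with center uniform in the unit cell. The standard deviation of $R^{-d}\sum_{x\in\rm ball}(f_x-\bar f)$ is $O(R^{-(d+1)/2})$. It is not $o(R^{-(d+1)/2})$ unless $f$ is constant on the ensemble.*

By Fano's inequality, (a) implies that the loss of entropy per cell vanishes as $\delta\to0$.

The proof uses nested blocks, as in classical constructions of uniquely ergodic systems of positive entropy [13]. For related one-dimensional examples, see Ref. [14]. Let $L_0$ be a large power of two and $L_n=2^nL_0$. A level-$n$ *block* $B$ is a configuration on a cube of side $L_n$, and $B^{\rm per}$ is its periodic continuation. Its *signature* consists of three items:

1. Its tiles in the boundary collar of width $w_n=\lceil\sqrt{L_n}\rceil$.
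2. The number of occurrences per period, in $B^{\rm per}$, of each pattern on $[-k_n,k_n]^d$ at each position modulo $L_{k_n}$. Here $k_n$ is the largest $k\le n$ with $L_k^d|A|^{(2k+1)^d}\le\sqrt{L_n}$. The item is omitted if there is no such $k$.
3. Optional further data with at most $\exp(CL_n^{d-1/2}\ln L_n)$ possible values.

Note that $k_n\to\infty$ and $k_n\le w_n$. The number $M_n$ of signatures obeys $\ln M_n\le CL_n^{d-1/2}\ln L_n$.

Start from any seed set $\mathcal G$ of level-0 blocks with $\mu(\mathcal G)\ge1/2$. Let $\mathcal A_0$ be its most probable signature class. Among the blocks assembled from $2^d$ members of $\mathcal A_n$, let $\mathcal A_{n+1}$ be the most probable signature class. Since $\mu(\mathcal A_{n+1})\ge\mu(\mathcal A_n)^{2^d}/M_{n+1}$,
$$
-L_n^{-d}\ln\mu(\mathcal A_n)\le s:=CL_0^{-1/2}\ln L_0\qquad\text{for all }n. \tag{1}
$$
A *realization* is a configuration together with nested grids of boxes of sides $L_n$, such that every level-$n$ box carries a block of $\mathcal A_n$. Since the collars coincide, the surroundings of a box carrying $B$ agree with $B^{\rm per}$ up to distance $w_n$.

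Marton's inequality [15] states that a law on $N$ cells with relative entropy $\mathcal D$ can be coupled to $\mu$ with at most $\sqrt{N\mathcal D/2}$ differing cells on average. Apply it to $\mu(\cdot\,|\mathcal A_n)$. Fill space with independent copies of this coupling, shift the grid uniformly, and take a weak limit point as $n\to\infty$. This gives a stationary law on realizations. It satisfies (a) with $\delta=\sqrt{s/2}$, which is arbitrarily small for large $L_0$.

To prove the remaining claims, we allow local observables to depend also on the position within one of the grids. For any such $f$, items 1 and 2 give a level $n$ at which the sum of $f_x$ is the same in all boxes of all realizations. This sum must be $\bar fL_n^d$. The stationary law is therefore unique, hence ergodic.

Now run through each level-$n$ box along a fixed nearest-neighbor path that visits every cell once. Assign to each step the partial sum of $f_x-\bar f$. The total is zero, so this defines a current $J$ with $f_x-\bar f=\sum_i\nabla_iJ^i_x$, where $\nabla_i$ is a lattice difference. The components $J^i$ are again local observables. We can thus subtract their means and repeat the argument. For every $m$,
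$$
f_x-\bar f=\sum_{|\alpha|=m}\nabla^\alpha J^\alpha_x \tag{2}
$$
with bounded stationary $J^\alpha$. Summation by parts proves (b).

The passage from (2) to (c) follows Refs. [10–12]. Let $S$ be the spectral measure of $f_x-\bar f$, extended periodically to $\mathbb R^d$. The variance of the sum over the ball is $\int|\hat\chi_R(k)|^2S(dk)$, where $\chi_R$ is the ball's indicator and
$$
|\hat\chi_R(k)|^2\le CR^{d-1}|k|^{-d-1}.
$$
By (2), $S$ is bounded near the origin by $|k|^{2m}$ times a finite measure. Hence $\int|k|^{-d-1}S(dk)<\infty$, which gives the upper bound. The average of $R^{1-d}|\hat\chi_R(k)|^2$ over $R_0\le R\le2R_0$ tends to a positive multiple of $|k|^{-d-1}$. Fatou's lemma then gives the lower bound, which is of Beck's type [16]. This proves Theorem 1.

What does this imply for phase coexistence? Theorem 1 alone is not enough, because the free energy involves observables of all ranges. We will use item 3 of the signature to control their sum.

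Let $d=2$. Each tile is now a unit square triangulated by straight bonds. All tiles have the same boundary sites, including the corners, and opposite sides match. The resulting triangulation $G$ belongs to the class of Ref. [5]. A three-cycle that does not bound a face is a *separating triangle*. Because bonds are straight, every three-cycle lies within one cell.

We study the Potts model with equal couplings $J_0$ in its random-cluster representation [17]. A set of open bonds has weight $v^{\#\rm bonds}q^{\#\rm clusters}$, with $v=e^{J_0/T}-1$. We write
$$
v=q^{1/3}e^t,\qquad \epsilon=q^{-1/3},\qquad u=1/\ln q .
$$

**Theorem 2.** *For any such tiles, any $\mu$ and any $\delta>0$, there are a number $q_0$ and an ensemble as in Theorem 1 with the following property. For every real $q\ge q_0$, there is a nonrandom $t_c(q)$ at which every realization has a first-order transition with nonzero latent heat. At $t_c$, uniformly in the size of a square sample:*

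*(a) With free boundary conditions, each bond is open with probability $O(\epsilon)$.*

*(b) With wired boundary conditions, each bond outside the interiors of the separating triangles is open with probability $1-O(\epsilon)$. Each site outside these interiors is connected to the boundary with probability $1-O(\epsilon)$.*

*If the tiles contain no separating triangles, one can take any sufficiently large $q_0$ and $\delta=\exp(-q_0^{1/5})$.*

We begin with a contour representation, adapting the large-$q$ analysis of Ref. [18] to irregular lattices. For a finite bond set $D$, let
$$
Z_+(D)=\sum_{O\subset D}v^{|O|}q^{-r(O)},
$$
where $r(O)$ is the number of sites touched by $O$ minus its number of components. This is the free partition function, normalized by the weight of the empty configuration. Define $Z_-(D)$ in the same way on the dual lattice, with $q/v$ in place of $v$. By planar duality, $Z_-(D)$ is the wired partition function, normalized by the weight of the fully open configuration.

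A $(+)$*droplet* $\Gamma$ is a finite connected subgraph of $G$ that has at least one bond and contains everything enclosed by its cycles. A $(-)$droplet is the same object on the dual lattice. The *rim* of $\Gamma$ consists of its sites and bonds on the outer face. Let $I(\Gamma)$ be the set of its bonds not in the rim, and $I^\circ(\Gamma)$ the set of those not touching the rim.

Each droplet is determined by a closed walk in $G$, whose length $b$ we call its perimeter. For a $(+)$droplet, the walk follows the rim. For a $(-)$droplet, it runs around the corresponding triangles, glued along the bonds of $\Gamma$. The *support* of $\Gamma$ is the set of closed cells meeting the walk. Let $\Lambda(\Gamma)$ be the support together with the cells around which the walk winds.

Suppose $\Gamma$ has $V$ sites and $E$ bonds. For a $(+)$droplet with $F$ triangles, $V-E+F=1$ and $3F=2E-b$. For a $(-)$droplet, $3V=2E+b$. The weight of the fully open droplet is therefore
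$$
\rho(\Gamma)=q^{-a}e^{\pm tE},\qquad
a=\begin{cases}b/3&(+)\\ b/3-1&(-).\end{cases} \tag{3}
$$
Euler's relation has removed all bulk powers of $q$.

A $(+)$droplet has $b\ge2$. A $(-)$droplet has $b\ge3$, with equality only if it fills a separating triangle. We call the latter droplets *light* and all others *heavy*. Heavy droplets obey
$$
a\ge\max(b,4)/12 . \tag{4}
$$

For a given sign, we only need sets $D$ that contain a droplet whenever they contain its rim. Square samples have this property for both signs. So do $I^\circ(\Gamma)$ for the sign of $\Gamma$ and $I(\Gamma)$ for the opposite sign, because droplets have no holes.

Fill in the outermost nontrivial clusters of a configuration. This gives disjoint droplets with open rims. By duality, summing over the bonds inside $\Gamma$ gives $\rho(\Gamma)Z_\mp(I(\Gamma))$. Multiply and divide by $Z_\pm(I^\circ(\Gamma))$, and iterate. Droplets with disjoint rims are either disjoint or nested, so
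$$
Z_\pm(D)=\sum_{\text{disjoint rims}}\ \prod_\Gamma K(\Gamma),\qquad
K(\Gamma)=\rho(\Gamma)\,\frac{Z_\mp(I(\Gamma))}{Z_\pm(I^\circ(\Gamma))}. \tag{5}
$$
The same decomposition shows that $\Gamma$ is an outermost droplet with probability at most $K(\Gamma)$.

Following Zahradník's truncation method [19], we replace the weight of each heavy droplet by
$$
K'(\Gamma)=\min\{K(\Gamma),\,q^{-a}e^{\kappa b}\},
$$
and call the resulting sums $Z'_\pm$. The constant $\kappa$ is fixed below. From now on, $q$ is large given $\kappa$, and constants $C_\kappa$ may depend on $\kappa$. We assign each bond to one cell, let $e_x$ be the number assigned to $x$, and restrict to $|t|\le t_*:=\max e_x$.

The light droplets have weights of order one and must be summed first. Each lies in a single cell, and those in different cells are compatible. Let $W_x\ge1$ be their partition function in cell $x$.

The functions $Z_\pm$ are polynomials in $\epsilon$ with nonnegative coefficients and constant term at least one. Indeed, $|O|\le3r(O)$ on $G$. On the dual, $2|O|\le3r(O)$, because at least three bonds leave any finite set of triangles. Thus $W_x$ is smooth in $(t,\epsilon)$ down to $\epsilon=0$. There the heavy weights vanish, and (5) identifies $W_x$ with the wired partition function of the cell's interior bonds. Consequently,
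$$
h^0_x=te_x+\ln W_x
$$
has slope at least 2 in $t$ at $\epsilon=0$, since at least two side bonds are assigned to each cell. At $\epsilon=t=0$, its value lies in $[0,e_x\ln2]$.

Next, group the heavy droplets of a term in (5) into *polymers* $Y$, the maximal families connected by overlapping supports. Divide by the light partition functions of all cells, restricted to $D$. What remains is a gas of polymers with disjoint supports. The weight $w(Y)$ is the product of the $K'$ and, for each cell of the support, the fraction of the light partition function compatible with $Y$. These fractions are at most one, and they depend on $D$ only near its boundary.

Write $b(Y)$ for the total perimeter. Since the coordination numbers are bounded, at most $C^b$ polymers of total perimeter $b$ meet a given cell. By (4),
$$
\sum_{Y\ni x}w(Y)e^{2b(Y)}\le C_\kappa\epsilon .
$$

We use the cluster expansion in the following form [20]. Suppose weights $\tilde w\ge0$ satisfy $\sum_{Y'}\tilde w(Y')e^{b(Y')}\le b(Y)$ for every $Y$, where $Y'$ runs over the polymers overlapping $Y$. Then the Mayer series for the logarithm of the partition function converges absolutely. Its terms containing $Y$ sum in modulus to at most $\tilde w(Y)e^{b(Y)}$.

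Applying this to $\tilde w=we^{b}$ shows that the terms $\Phi(X)$ of our expansion, indexed by clusters $X$ of polymers, obey
$$
\sum_{X\ni x}|\Phi(X)|\,e^{b(X)}\le C_\kappa\epsilon . \tag{6}
$$
This holds in every $D$ and in the infinite lattice. Anchor each cluster at the lexicographically first cell of its support. Let $g_\pm(x)$ be the sum of $\Phi(X)$ over the $(\pm)$clusters of the infinite lattice anchored at $x$. We define the *effective field*
$$
h_x=h_x^0+g_-(x)-g_+(x). \tag{7}
$$
It is a local free-energy difference between the ordered and disordered phases. In the example with random diagonals, fourfold sites contribute to it at order $\epsilon$.

A cluster depends only on the tiles within distance $b(X)$ of its anchor. Hence (6) gives
$$
|h_x-h^0_x|\le C_\kappa\epsilon,\qquad
|h_x(\eta)-h_x(\eta')|\le C_\kappa\epsilon\,e^{-r}, \tag{8}
$$
whenever $\eta$ and $\eta'$ agree within distance $r$ of $x$.

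A droplet has at most $Cb^2$ bonds, so $\ln K'$ is Lipschitz in $t$ and $\ln q$ with constant $Cb^2$. By (6), $g_\pm$ is Lipschitz in these variables with constant $C_\kappa\epsilon$. Since $\epsilon\ln^2q\to0$, we obtain for large $q$
$$
|h_x|\le C,\qquad 1\le\partial_th_x\le C,\qquad|\partial_uh_x|\le1, \tag{9}
$$
with derivatives understood almost everywhere. Moreover, $h_x<0$ at $t=-t_*$ and $h_x>0$ at $t=t_*$.

We can now state an exact version of the Imry-Ma comparison. It resembles Miękisz's strict boundary condition for nonperiodic ground states [21].

**Lemma.** *Suppose that, at some $t$, the bound*
$$
\Big|\sum_{x\in\Lambda(\Gamma)}h_x\Big|\le C_1\,b(\Gamma) \tag{10}
$$
*holds for a droplet and for all droplets inside it. If $\kappa\ge C_1+C$, then $K=K'$ for all the heavy ones among them.*

We use induction on the number of bonds. Droplets in $I(\Gamma)$ or $I^\circ(\Gamma)$ have fewer bonds than $\Gamma$, so both partition functions in the ratio (5) equal their truncated versions.

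Consider the layer of cells within distance one of the support of $\Gamma$. It has at most $Cb$ cells. The clusters in $I$ or $I^\circ$ that avoid this layer are exactly the infinite-lattice clusters anchored in $\Lambda(\Gamma)$ that avoid it, and their weights agree. By (6), the other clusters contribute at most $CbC_\kappa\epsilon\le Cb$. The terms $te_x$ and $\ln W_x$ of the layer also contribute at most $Cb$. Thus
$$
\ln K(\Gamma)+a\ln q=\pm\sum_{x\in\Lambda(\Gamma)}h_x+O(b),
$$
with an error constant independent of $\kappa$. The right-hand side is at most $\kappa b$, which proves the lemma.

If (10) holds for all droplets, statements (a) and (b) of Theorem 2 follow from Peierls' argument. Each exceptional event requires a heavy outermost droplet containing or enclosing the given bond or site. Its probability is at most
$$
\sum_bb^2C^be^{\kappa b}q^{-\max(b,4)/12}=O(\epsilon).
$$

The latent heat follows by convexity. The logarithm of the partition function is additive up to boundary terms, and local observables have uniform averages. It therefore has a limit $\psi(t)$ per cell, which is the same for all realizations and both boundary conditions. In a finite sample, the logarithm is convex in $t$, and its derivative is the mean number of open bonds. The free sample shows that the left derivative of $\psi$ is $O(\epsilon)$. The wired sample shows that the right derivative is at least $2-O(\epsilon)$, counting only side bonds. The mean Potts energy of a bond is $-J_0(1+1/v)$ times its probability of being open, so the energy jumps.

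How can (10) be enforced for all large $q$ on one lattice? We equalize the local transition temperatures. For a level-$n$ block $B$, let $t_B(u)$ be the solution of
$$
\sum_{x\in B}h_x(B^{\rm per};t,u)=0,\qquad 0<u\le u_0:=1/\ln q_0 .
$$
By (9), it is unique and 1-Lipschitz in $u$. As item 3 of the signature, take the integers
$$
\big\lfloor L_n^{3/2}\,t_B(ju_0/N_n)\big\rfloor,\qquad j=1,\dots,N_n:=\lceil L_n^{3/2}\rceil .
$$
They have at most $\exp(CL_n^{3/2}\ln L_n)$ joint values, independently of $\kappa$ and $q_0$. Thus (1) and Theorem 1 remain valid. All blocks of $\mathcal A_n$ now have the same $t_B(u)$ to within $3L_n^{-3/2}$, for every $u\le u_0$.

Fix $q\ge q_0$, and let $t_n=t_B$ for one block of $\mathcal A_n$. By (8), replacing $B^{\rm per}$ by the actual surroundings changes a box sum by at most $L_n^2e^{-w_n}\le C$. By (9), the sum of $h_x(t_n)$ over any level-$n$ box is then $O(L_n^{1/2})$.

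A level-$(n+1)$ box consists of four such boxes. Its sum is thus $O(L_n^{1/2})$ at both $t_n$ and $t_{n+1}$, while its slope in $t$ is at least $L_{n+1}^2$. Hence $|t_{n+1}-t_n|\le CL_n^{-3/2}$. The sequence converges to a nonrandom $t_c(q)$, and
$$
|t_c-t_n|\le CL_n^{-3/2},\qquad
\Big|\sum_{x\in Q}h_x(t_c)\Big|\le CL_n^{1/2} \tag{11}
$$
for every level-$n$ box $Q$ of every realization.

To pass from boxes to droplets, we use a dyadic decomposition, as in discrepancy theory [22] and in the random-field problem [23]. Subdivide the level-0 boxes dyadically, and split $\Lambda(\Gamma)$ into maximal dyadic squares. The parent of each such square meets the walk of $\Gamma$, and its side $\ell$ is at most $2b$. There are therefore at most $Cb/\ell$ squares of side $\ell$. Writing $\Delta(\ell)$ for the largest modulus of a sum of $h_x(t_c)$ over a dyadic square of side $\ell$, we find
$$
\Big|\sum_{x\in\Lambda(\Gamma)}h_x(t_c)\Big|\le Cb\sum_{\ell=1,2,4,\dots}\frac{\Delta(\ell)}{\ell}. \tag{12}
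$$
By (11), the scales $\ell\ge L_0$ contribute at most $C$ to the last sum. On smaller scales, $\Delta(\ell)\le C\ell^2$. This proves (10) with $C_1=CL_0$.

We can thus take all level-0 blocks as the seed set and choose, in this order, $L_0$ from $\delta$, then $\kappa$, and then $q_0$. This proves Theorem 2 apart from its last sentence.

Without separating triangles, $W_x=1$. The random part of the effective field is then only of order $\epsilon$ near the transition, which permits a much larger $L_0$. Put $\epsilon_0=q_0^{-1/3}$ and choose $L_0$ such that
$$
q_0^{0.21}\le\lambda:=\ln L_0\le q_0^{0.21}+1 .
$$
For a level-0 block $B$ of independent tiles, the mean of $h_x(B^{\rm per})$ does not depend on $x$. Let $\bar t(u)$ be its zero. It is 1-Lipschitz and bounded by $C_\kappa\epsilon_0$. As the seed set $\mathcal G$, take the blocks for which
$$
\Big|\sum_{x\in Q}h_x(B^{\rm per};\bar t(u),u)\Big|\le\ell/\lambda \tag{13}
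$$
for all $u\le u_0$ and all dyadic subsquares $Q$ of side $\ell\le L_0$.

Let $c_y$ be the largest change of this sum when tile $y$ is changed. By (8), $c_y\le C_\kappa\epsilon_0$ and $\sum_yc_y\le C_\kappa\epsilon_0\ell^2$. McDiarmid's inequality [24] bounds the probability of a deviation $z$ from the mean by $2\exp(-2z^2/\sum_yc_y^2)$. We use it with $z=\ell/(2\lambda)$, for all $Q$ and for $L_0^2$ equally spaced values of $u$. The Lipschitz bounds (9) cover the remaining values. This gives
$$
1-\mu(\mathcal G)\le4\exp\!\Big(4\lambda-\frac1{C_\kappa\epsilon_0^2\lambda^2}\Big)\le\frac1{L_0}
$$
for large $q_0$, because $\epsilon_0^2\lambda^3\to0$.

Equation (13) with $\ell=L_0$, together with (11), gives $|t_c-\bar t|\le2/(\lambda L_0)$. Equations (8), (9) and (13) then give $\Delta(\ell)\le C\ell/\lambda$ for $\ell\le L_0$. There are at most $2\lambda$ such scales, so (12) yields (10) with $C_1$ depending only on the tiles. We may therefore fix $\kappa$ before $q_0$. Finally, (1) gives
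$$
\delta\le CL_0^{-1/4}\lambda^{1/2}\le\exp(-q_0^{1/5})
$$
for large $q_0$. This completes the proof of Theorem 2.

The last argument also applies to *unmodified* lattices without separating triangles. Set $q=q_0$ and $t=\bar t$. With probability at least $1-1/L_0$, an independent sample of side $L_0\ge\exp(q^{1/5})$ lies in $\mathcal G$. All its droplets then satisfy (10), so statements (a) and (b) of Theorem 2 hold in that sample. At large $q$, these lattices thus display phase coexistence in exponentially large samples, whatever their asymptotic behavior.

What about Voronoi lattices? They do contain separating triangles, and they are covered by the general part of Theorem 2.

**Corollary.** *For every $\delta>0$, there is a stationary planar point process that coincides with a Poisson process outside an area fraction $\delta$, and on whose Delaunay triangulation the Potts model has a first-order transition for all large $q$.*

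To see this, take a Poisson process of unit density and cut the plane into squares of large integer side $M$. Delete the points within distance one of the sides. Empty every square that held more than $2M^2$ points. Then insert sites at unit spacing along all sides, including the corners.

The disk whose diameter joins two consecutive inserted sites contains no other site. The sides therefore consist of Delaunay bonds, and each square is triangulated using only its own sites. Ties between cocircular sites are broken by a fixed rule within each square. The triangulated squares are independent and have finitely many combinatorial types.

Take one representative of each type as a tile, and apply Theorem 2 with $\delta/2$. Wherever a type is changed, insert the points of the new representative. The altered area fraction is at most $\delta/2+4/M+o(1)$ as $M\to\infty$, which is below $\delta$ for large $M$. A uniform random shift makes the process stationary. Since the Potts model depends only on the graph, the corollary follows.

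In summary, the fluctuation law proposed in Ref. [5] for the coordination number can be made to hold for all local observables at once, at an arbitrarily small cost in entropy. Controlling the full effective field in the same way proves that first-order transitions can survive strong topological disorder in two dimensions. There is no conflict with Ref. [3], because our tiles are not independent.

For critical points, Theorem 1(b) suggests an improvement over $(d+1)\nu>2$. Smooth averages of every local observable decay faster than $\xi^{-1/\nu}$ for any $\nu>0$, where $\xi$ is the correlation length. The Harris-Luck comparison, applied to any such observable, therefore imposes no condition on $\nu$ (see Ref. [25] for hyperuniform couplings in chains). This is only a heuristic, since the constants depend on the range of the observable, and we claim no theorem about critical exponents.

Our results require large $q$ and do not decide the case $q=8$. They also leave open the unmodified Poisson-Voronoi lattice. The ensembles retain the memory of their nested grids, and it would be interesting to know whether mixing ensembles can have the same properties.

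---

[1] A. B. Harris, J. Phys. C **7**, 1671 (1974).

[2] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975); Y. Imry and M. Wortis, Phys. Rev. B **19**, 3580 (1979).

[3] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[4] W. Janke and R. Villanova, Phys. Lett. A **209**, 179 (1995).

[5] H. Barghathi and T. Vojta, Phys. Rev. Lett. **113**, 120602 (2014).

[6] J. M. Luck, Europhys. Lett. **24**, 359 (1993).

[7] M. Schrauth, J. S. E. Portela, and F. Goth, Phys. Rev. Lett. **121**, 100601 (2018).

[8] S. Fan, L. Liu, and W. Guo, arXiv:2609.17166.

[9] F. Koukiou, D. Petritis, and M. Zahradník, Commun. Math. Phys. **118**, 365 (1988); mp_arc 91-14.

[10] A. Gabrielli, M. Joyce, and S. Torquato, Phys. Rev. E **77**, 031125 (2008).

[11] L. Lotz and M. A. Klatt, arXiv:2605.22803.

[12] M. Björklund, arXiv:2608.16547.

[13] F. Hahn and Y. Katznelson, Trans. Amer. Math. Soc. **126**, 335 (1967); C. Grillenberger, Z. Wahrsch. Verw. Gebiete **25**, 323 (1973).

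[14] M. Boyle and D. Handelman, Pacific J. Math. **164**, 1 (1994).

[15] K. Marton, IEEE Trans. Inf. Theory **32**, 445 (1986).

[16] J. Beck, Acta Math. **159**, 1 (1987).

[17] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

[18] L. Laanait, A. Messager, S. Miracle-Solé, J. Ruiz, and S. Shlosman, Commun. Math. Phys. **140**, 81 (1991).

[19] M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).

[20] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986); S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Theorem 5.4.

[21] J. Miękisz, J. Stat. Phys. **88**, 691 (1997).

[22] M. Laczkovich, J. London Math. Soc. **46**, 39 (1992).

[23] D. S. Fisher, J. Fröhlich, and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[24] C. McDiarmid, in *Surveys in Combinatorics, 1989* (Cambridge University Press, 1989), p. 148.

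[25] P. J. D. Crowley, C. R. Laumann, and S. Gopalakrishnan, arXiv:1809.04595.
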